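\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsthm,mathtools,booktabs}
\usepackage[colorlinks,linkcolor=black,citecolor=black,urlcolor=black]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Ex}{\ensuremath{\exists(\sigma,\rho)}}
\newcommand{\NP}{\ensuremath{\mathsf{NP}}}
\newcommand{\Ptime}{\ensuremath{\mathsf{P}}}

\title{Complexity of generalized domination on undirected graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We study the problem of deciding whether a graph has a
$(\sigma,\rho)$-dominating set. This is a selection of vertices such that the
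number of selected neighbors lies in $\sigma$ for every selected vertex and in
$\rho$ for every other vertex. The complexity has been known since 1994 when
both sets are finite. We show that the problem is in \Ptime{} or \NP-complete
as soon as one of the two sets is finite. For finite $\rho$, we list all
tractable cases. For finite $\sigma$, and both sets nonempty, we prove that
either every graph has a solution or the problem is \NP-complete. We further
extend this alternative to pairs of infinite sets that satisfy a mild gap
condition. As a consequence, we obtain a dichotomy for the existence of pure
Nash equilibria in binary public goods games with a finite pattern when
players may be indifferent. All reductions use a single graph without a
solution as a black box.
\end{abstract}

\section{Introduction}

Many structures in graphs are defined by counting neighbors. In a perfect
code, a selected vertex has no selected neighbor and every other vertex has
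exactly one. Maximal independent sets, total dominating sets, induced regular
subgraphs, and solutions of the puzzle Lights Out admit similar descriptions.
Telle~\cite{Telle94} introduced a common framework for these notions. Given
two sets $\sigma$ and $\rho$ of nonnegative integers, a vertex set $S$ is
\emph{$(\sigma,\rho)$-dominating} if $|N(v)\cap S|\in\sigma$ for all $v\in S$
and $|N(v)\cap S|\in\rho$ for all $v\notin S$. The most basic question in this
framework is the \emph{existence problem} \Ex{}: does a given graph have such
a set? Telle began its classification and showed that it is \NP-complete if
both sets are finite and nonempty and $0\notin\rho$. Once one of the sets is
infinite, the picture changes. There are now pairs for which a solution exists
in every graph, for reasons that need not be obvious, and pairs for which it
can be found greedily. To our knowledge, classifications have been limited to
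particular families, such as $\sigma=\{0\}$~\cite{HKT00a}.

The same question has more recently appeared in game theory. In a binary
public goods game, each vertex decides whether to produce a good, based on the
number of neighbors who do. If $\sigma$ and $\rho$ collect the numbers for
which producing and abstaining, respectively, are best responses, then the
pure Nash equilibria are the $(\sigma,\rho)$-dominating sets. Games thus
correspond to pairs in which every number belongs to $\sigma$ or $\rho$. The
game is \emph{strict} if the sets are disjoint, and its pattern is
\emph{finite} if $\sigma$ is. Gilboa~\cite{Gilboa23} completed the
classification of finite strict patterns and asked for a counterpart in which
players may be indifferent.

Our starting point is a gadget of Klimm and Stahlberg~\cite{KS23}. For one
family of strict patterns, they find a small graph without an equilibrium and
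connect it to a number of operand vertices. The gadget cannot be in
equilibrium while all operands are inactive, but suitable active operands
satisfy it at no cost to themselves. It therefore acts as a disjunction. They
establish this by a case analysis of the particular graph. We show that
\emph{any} graph without a solution can take its place.

\subsection{Our results}

If one of the sets is empty or $0\in\rho$, then it suffices to test the empty
and the full vertex set. We call such pairs degenerate and exclude them from
this overview. We call a pair \emph{total} if every graph has a
$(\sigma,\rho)$-dominating set.

For finite $\rho$ and arbitrary $\sigma$, we show that \Ex{} is in \Ptime{} if
both $\sigma$ and $\sigma\cup\rho$ are upward closed, and \NP-complete
otherwise (Theorem~\ref{finite-rho}). For instance, it is \NP-complete
whenever $\sigma$ omits just one positive number.

For finite $\sigma$ and arbitrary $\rho$, we show that \Ex{} is \NP-complete
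unless the pair is total (Theorem~\ref{finite-sigma}). This gives a dichotomy
for the existence of equilibria under every finite pattern, strict or not. In
most cases we also identify the total pairs. If $1\notin\sigma\cap\rho$, for
example, they are exactly those for which the potential argument
of~\cite{KS23} applies (Theorem~\ref{explicit}).

For two infinite sets, the alternative between totality and \NP-completeness
persists under either of two conditions (Theorem~\ref{infinite}). One is that
$\sigma$ contains some $a\geq2$ but neither $a+1$ nor $a+2$. The other is that
$(\sigma\cup\rho)\setminus\{0\}$ is neither upward closed nor the set of odd
numbers.

Two things are not achieved here. We do not classify the pairs of infinite
sets that meet neither condition. Moreover, we have no general test for
totality, so the dichotomy is not an explicit list in all cases; see
Section~\ref{conclusions}. Table~\ref{table} compares our results with earlier
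ones.

\begin{table}[ht]
\centering
\begin{tabular}{l l l}
\toprule
Class of pairs & Tractable members & Reference \\
\midrule
$\sigma$ and $\rho$ finite & none & \cite{Telle94} \\
$\sigma=\{0\}$ & $\rho=\{1,2,\ldots\}$ & \cite{HKT00a} \\
$\sigma$ finite, $\rho$ its complement & threshold pairs &
  \cite{GN22,KS23,Gilboa23}$^\dagger$ \\
\midrule
$\rho$ finite & $\sigma$ and $\sigma\cup\rho$ upward closed &
  Theorem~\ref{finite-rho} \\
$\sigma$ finite & total pairs & Theorem~\ref{finite-sigma} \\
$\sigma$ finite, $1\notin\sigma\cap\rho$ & threshold pairs &
  Theorem~\ref{explicit} \\
both infinite, with a gap condition & total pairs & Theorem~\ref{infinite} \\
\bottomrule
\end{tabular}
\caption{Complexity of \Ex{} for non-degenerate pairs. In each row, all other
members of the class are \NP-complete. Threshold pairs are introduced in
Definition~\ref{pairs}. $^\dagger$Under Turing reductions; ours are many-one.}
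\label{table}
\end{table}

\subsection{Related work}

Besides the hardness result above, Telle~\cite{Telle94} treats a number of
individual pairs with infinite sets, as well as optimization variants.
Halld\'orsson, Kratochv\'il, and Telle classify the case
$\sigma=\{0\}$~\cite{HKT00a}. They also study the case where each set consists
of all even or all odd numbers~\cite{HKT00b}, in which the existence problem
is a linear system over $\mathbb{F}_2$. Golovach and Kratochv\'il~\cite{GK08}
obtain a dichotomy for finite sets on graphs of bounded degeneracy. Focke et
al.~\cite{Focke} give tight bounds for counting solutions on graphs of bounded
treewidth when the sets are finite or cofinite. Two classical families of
total pairs are the threshold pairs, due to Favaron~\cite{Favaron85}, and the
pairs in which $\sigma$ contains all even and $\rho$ all odd numbers, see
Sutner~\cite{Sutner89}.

Public goods games on graphs go back to Bramoull\'e and Kranton~\cite{BK07}.
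Papadimitriou and Peng~\cite{PP23} classify strict patterns on directed
graphs. On undirected graphs, the finite strict patterns are settled by Gilboa
and Nisan~\cite{GN22}, Klimm and Stahlberg~\cite{KS23}, and
Gilboa~\cite{Gilboa23}. The first and the last of these works also treat
nonempty equilibria for patterns with $0\in\rho$, a question that we do not
consider. Yang and Wang~\cite{YW20} prove hardness for a homogeneous game in
which players can be indifferent.

The idea of turning an unspecified no-instance into a gadget is also known
from satisfiability. Kratochv\'il, Savick\'y, and Tuza~\cite{KST93} use it to
show that $k$-SAT with a bounded number of occurrences jumps from trivial to
\NP-complete. In that setting, negating a literal turns a gadget that forces
truth into one that forces falsity, and a gadget has no side effects on its
operands. Neither is the case here. Finally, regular graphs with several
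symmetric solutions, which we use to represent choices, are a standard device
in this area (see, e.g.,~\cite{Focke}).

\section{Preliminaries}

Let $\N\coloneqq\{0,1,\ldots\}$ and $[n]\coloneqq\{1,\ldots,n\}$. A subset of
$\N$ is \emph{upward closed} if it contains $k+1$ whenever it contains $k$.
All graphs are finite, simple, and undirected. A \emph{profile} of a graph
$G=(V,E)$ is a vector $s\in\{0,1\}^V$. Vertices with $s_v=1$ are
\emph{active}, the others are \emph{inactive}, and $\deg_s(v)$ denotes the
number of active neighbors of $v$.

\subsection{Solutions, offsets, and obstructions}

Throughout, $\sigma,\rho\subseteq\N$ are fixed. To describe a subgraph under
the influence of active vertices outside of it, we allow the counts to be
shifted.

\begin{definition}[Solution]
An \emph{offset} for $G=(V,E)$ is a vector $\theta\in\N^V$. In a profile $s$,
the vertex $v$ \emph{sees} the number $\deg_s(v)+\theta_v$. It is
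\emph{content} if it is active and sees a number in $\sigma$, or inactive and
sees a number in $\rho$. A \emph{solution} of $(G,\theta)$ is a profile in
which all vertices are content. If one exists, then $(G,\theta)$ is
\emph{solvable}.
\end{definition}

Offsets that are not mentioned are zero. The solutions of $G$ are thus the
characteristic vectors of its $(\sigma,\rho)$-dominating sets. We write $e_v$
for the unit vector of a vertex $v$.

\begin{definition}[Types of pairs]\label{pairs}
An \emph{obstruction} is a graph without a solution. The pair $(\sigma,\rho)$
is
\begin{itemize}
\item \emph{total} if it has no obstruction,
\item \emph{degenerate} if $\sigma=\emptyset$, $\rho=\emptyset$, or
  $0\in\rho$, and
\item a \emph{threshold pair} if $\{0,\ldots,k-1\}\subseteq\sigma$ and
  $\{k,k+1,\ldots\}\subseteq\rho$ for some $k\in\N$.
\end{itemize}
\end{definition}

For a non-degenerate pair, a content vertex that sees $0$ is active. In
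particular, \emph{in any solution, all leaves without offset that are attached
to an inactive vertex are active}. We use this repeatedly.

\subsection{Encoding}

The input of \Ex{} is just the graph. We assume that membership of $k$ in
$\sigma$ and in $\rho$ can be tested in time polynomial in $k$, as it can for
finite, cofinite, and periodic sets. Then \Ex{} is in \NP, and it is in
\Ptime{} for degenerate pairs. The hardness proofs do not use this assumption.
Numbers and graphs that depend only on $\sigma$ and $\rho$ are constants.

Our reductions start from the following problem. It is \NP-complete, being a
restatement of exact cover by $3$-sets in which every element lies in exactly
three sets~\cite{Gonzalez85}; see also~\cite{MR01}.

\begin{definition}
An instance of \texttt{CUBIC-1IN3-SAT} consists of boolean variables and
clauses. Each clause is a set of three distinct variables, and each variable
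lies in exactly three clauses. The question is whether some assignment makes
exactly one variable of every clause true.
\end{definition}

\section{Existence and computation of solutions}

We begin with the tractable cases. The first one is
known~\cite{Favaron85,KS23}; we recall the potential argument.

\begin{proposition}\label{threshold}
Every threshold pair is total.
\end{proposition}

\begin{proof}
Let $k$ be as in Definition~\ref{pairs} and let $s$ minimize
$\Phi(s)\coloneqq\sum_{\{u,v\}\in E}s_us_v-(k-\frac12)\sum_{v\in V}s_v$.
Raising $s_v$ from $0$ to $1$ changes $\Phi$ by $\deg_s(v)-k+\frac12$. Hence
inactive vertices see at least $k$ and active vertices see at most $k-1$.
\end{proof}

The second case rests on a standard peeling argument. The \emph{$q$-core} of a
graph is the largest vertex set in which every member has at least $q$
neighbors. It contains every set with this property and is found by repeatedly
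deleting vertices of degree less than $q$.

\begin{proposition}\label{peeling}
If $\sigma\neq\emptyset$ and both $\sigma$ and $\sigma\cup\rho$ are upward
closed, then \Ex{} is in \Ptime.
\end{proposition}

\begin{proof}
Let $q\coloneqq\min\sigma$ and let $C$ be the $q$-core of the input. We show
that if some set $S$ is $(\sigma,\rho)$-dominating, then so is $C$. The
condition on the vertices of $C$ holds by definition. Let $v\notin C$. As
$S\subseteq C$, we have $v\notin S$ and
$|N(v)\cap C|\geq|N(v)\cap S|\in\rho$, so $|N(v)\cap C|\in\sigma\cup\rho$. By
the maximality of $C$, this number is less than $q$. It thus lies in $\rho$.
\end{proof}

Next, we show that potentials and parity do not account for all total pairs.
The following covers, for instance, $\sigma=\N\setminus\{1\}$ with
$\rho=\N\setminus\{0,3\}$.

\begin{proposition}\label{exotic}
If $\sigma=\N\setminus\{1\}$ and $\rho$ contains at least one of any two
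consecutive numbers, then $(\sigma,\rho)$ is total.
\end{proposition}

\begin{proof}
We use induction on the number of vertices of $G$. A \emph{branch} is an
induced subtree $B$ that is joined to the rest of $G$ by exactly one edge
$\{v,p\}$, where $v\in B$. It \emph{allows} $(i,j)$ if all its vertices can be
made content with $s_p=i$ and $s_v=j$.

Suppose first that some branch $B$ allows both $(0,0)$ and $(0,1)$. Take a
solution of the graph without $B$ and $p$, and let $p$ be inactive. Depending
on $s_v$, the vertex $p$ sees one of two consecutive numbers. We choose one in
$\rho$ and extend the profile to $B$.

Suppose now that there is no such branch. We claim that every branch $B$
allows $(0,1)$ and $(1,0)$. By induction on its size, this holds for the
$c\geq0$ branches that form $B-v$. If $s_v=1$ and $s_p=0$, we can thus let $v$
see $0\in\sigma$, so $B$ allows $(0,1)$. If $s_v=0$, we can let $v$ see
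$c+s_p$. As $B$ does not allow $(0,0)$, we have $c\notin\rho$. Hence
$c+1\in\rho$, and $B$ allows $(1,0)$.

Let $K$ consist of the $2$-core of $G$ and one vertex from each acyclic
component of $G$. Every component of $G-K$ is a branch. We activate $K$ and
use $(1,0)$ on these branches. Each vertex of $K$ then sees $0$ or at least
$2$, so all vertices are content.
\end{proof}

\section{Hardness for finite \texorpdfstring{$\sigma$}{sigma}}

The reduction of this section combines two gadgets. The first ensures that a
clause has at least one true variable, and the second that it has at most one.

\subsection{The \texttt{OR} gadget}

Let $F$ be an obstruction. To \emph{attach an \texttt{OR} gadget} to a set $T$
of vertices, we add a fresh copy of $F$ and join each of its vertices to each
vertex of $T$. The copy receives no other edges. The next lemma holds for all
pairs, and we name its two parts as in~\cite{KS23}.

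\begin{lemma}\label{or-gadget}
Consider an \texttt{OR} gadget attached to $T$.
\begin{enumerate}
\item It is permissive: If the number of active vertices in $T$ lies in
  $\rho$, then leaving the copy of $F$ inactive makes all its vertices
  content.
\item It is restrictive: In every solution, $T$ contains an active vertex.
\end{enumerate}
\end{lemma}

\begin{proof}
In the first case, each vertex of the copy sees the number of active vertices
in $T$. For the second, if $T$ were inactive, then the solution would restrict
to a solution of $F$.
\end{proof}

The corresponding gadget in~\cite{KS23} is also \emph{safe}: the neighbors of
its operands are inactive in every solution. We cannot expect this of an
unknown graph $F$. In addition, the \texttt{OR} gadget may need several active
operands, while it guarantees only one. We handle the first issue by never
relying on the exact number that an operand sees in an arbitrary solution. We
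handle the second by representing a variable with many vertices, a few of
which may have the wrong value.

\subsection{The \texttt{CLAUSE} gadget}

Let $(\sigma,\rho)$ be non-degenerate with $\sigma$ finite. Let
$m\coloneqq\max\sigma$ and fix $r\in\rho$, so that $r\geq1$. The
\texttt{CLAUSE} gadget has the vertex set $[3]\times[m+1]\times[r]$. Two
distinct vertices $(i,j,k)$ and $(i',j',k')$ are adjacent if
\[
(i=i'\text{ and }k=k')\qquad\text{or}\qquad(i\neq i'\text{ and }j=j').
\]
The first coordinate divides the gadget into three \emph{parts}.

\begin{lemma}\label{clause-gadget}
Activating exactly the vertices of one part yields a solution of the
\texttt{CLAUSE} gadget. In no solution of a graph that contains the gadget are
two parts entirely active.
\end{lemma}

\begin{proof}
Every vertex has $m$ neighbors in its own part and $r$ neighbors in each other
part. This gives the first claim. If two parts are entirely active, then their
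vertices see at least $m+r>\max\sigma$.
\end{proof}

\subsection{Reduction}

\begin{theorem}\label{finite-sigma}
Let $(\sigma,\rho)$ be non-degenerate with $\sigma$ finite. Then either the
pair is total, or \Ex{} is \NP-complete, even on graphs of bounded degree.
\end{theorem}

\begin{proof}
Assume that there is an obstruction and consider an instance of
\texttt{CUBIC-1IN3-SAT}. For every clause $\{\xi_1,\xi_2,\xi_3\}$, we create
$2r-1$ disjoint \texttt{CLAUSE} gadgets and assign the $i$-th part of each to
$\xi_i$. Let $W_\xi$ be the union of all parts assigned to the variable $\xi$.
Then, for every clause $\{\xi_1,\xi_2,\xi_3\}$ and every choice of $r$-element
sets $T_i\subseteq W_{\xi_i}$, $i\in[3]$, we attach an \texttt{OR} gadget to
$T_1\cup T_2\cup T_3$. Since each variable lies in three clauses, the sets
$W_\xi$ have constant size. The resulting graph $G$ thus has linear size and
bounded degree.

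Given a satisfying assignment, we activate exactly the sets $W_\xi$ of the
true variables. Every \texttt{OR} gadget is inactive and has exactly $r$
active operands, and every \texttt{CLAUSE} gadget has one active part and two
inactive ones. By Lemmas~\ref{or-gadget} and~\ref{clause-gadget}, this is a
solution of $G$.

Conversely, given a solution of $G$, we let $\xi$ be true if $W_\xi$ has fewer
than $r$ inactive vertices. Consider a clause $\{\xi_1,\xi_2,\xi_3\}$. If none
of its variables is true, then each $W_{\xi_i}$ contains a set $T_i$ of $r$
inactive vertices, which contradicts the restrictiveness of the gadget
attached to $T_1\cup T_2\cup T_3$. If two of its variables are true, then
their two sets contain at most $2r-2$ inactive vertices in total. One of the
$2r-1$ \texttt{CLAUSE} gadgets of the clause therefore has two entirely active
parts, which contradicts Lemma~\ref{clause-gadget}. So exactly one variable is
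true.
\end{proof}

\begin{corollary}\label{games}
Fix a finite best-response pattern, in which players may be indifferent.
Either the binary public goods game has a pure Nash equilibrium on every
graph, or it is \NP-complete to decide whether it has one.
\end{corollary}

\begin{proof}
Here $\sigma\cup\rho=\N$ with $\sigma$ finite. If $0\in\rho$, then the pair is
total. Otherwise it is non-degenerate, and Theorem~\ref{finite-sigma} applies.
\end{proof}

\subsection{Construction of obstructions}

To prove a pair hard, it now suffices to exhibit one obstruction. Our main
tool exploits that an active vertex has at most $m$ active neighbors, so that
a few active vertices can influence only a small part of a large graph.

\begin{lemma}\label{trigger}
Let $(\sigma,\rho)$ be non-degenerate with $\sigma$ finite. Suppose that there
are a graph $H$, a set $U$ of its vertices, and a number $t\geq1$ such that
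\begin{enumerate}
\item all of $U$ is inactive in every solution of $H$, and
\item some vertex of $U$ is active in every solution of $H$ with offset $t$
  on the vertices of $U$.
\end{enumerate}
Then there is an obstruction.
\end{lemma}

\begin{proof}
Take an independent set $X$ of $t^2(m+1)$ vertices. For every $t$-element set
$T\subseteq X$, add $m+1$ copies of $H$ and join the set $U$ of each copy
completely to $T$. Assume that this graph has a solution.

If some $T$ is entirely active, then each of its $m+1$ copies has an active
vertex in $U$, so the vertices of $T$ see more than $m$. Hence at most $t-1$
vertices of $X$ are active. By the first condition, every active vertex in a
copy of $U$ is adjacent to one of them. There are thus at most $(t-1)m$ such
vertices, and they have at most $t(t-1)m$ neighbors in $X$. As
$|X|>(t-1)+t(t-1)m$, some vertex of $X$ is inactive and sees $0\notin\rho$, a
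contradiction.
\end{proof}

\begin{theorem}\label{explicit}
Let $(\sigma,\rho)$ be non-degenerate with $\sigma$ finite, and assume at
least one of the following:
\begin{enumerate}
\item[(i)] $\rho$ omits two consecutive numbers of $\N$,
\item[(ii)] $\{0,1\}\not\subseteq\sigma$,
\item[(iii)] $\rho$ omits a number larger than $\max\sigma$.
\end{enumerate}
If $(\sigma,\rho)$ is a threshold pair, then it is total. Otherwise, \Ex{} is
\NP-complete.
\end{theorem}

\begin{proof}
By Proposition~\ref{threshold} and Theorem~\ref{finite-sigma}, we only need an
obstruction for a pair that is not a threshold pair. Let
$a\coloneqq\min(\N\setminus\sigma)$. Then there is a number $b\geq a$ with
$b\notin\rho$. If $a=0$, a single vertex is an obstruction, so let $a\geq1$.

\emph{Case (i).} Let $c,c+1\notin\rho$. Let $H$ consist of a vertex $y$ with
$a$ neighbors, each of which carries $c$ further leaves. An inactive neighbor
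of $y$ would see $c$ or $c+1$. Hence all $a$ neighbors are active in every
solution, whatever the offset of $y$ is. If $b=a$, then $y$ cannot be content
and $H$ is an obstruction. Otherwise, Lemma~\ref{trigger} applies with
$U=\{y\}$ and $t=b-a$, since $y$ sees $a\notin\sigma$ without the offset and
$b\notin\rho$ with it.

\emph{Case (ii).} Here $a=1$. If $b=1$, we are in case~(i), so let $b\geq2$.
We apply Lemma~\ref{trigger} to the star $H$ with a set $U$ of $b$ leaves and
to $t=b-1$. In a solution of $H$, the center is active, as it would see $b$
otherwise. The leaves then see $1\notin\sigma$ and are inactive. In a solution
with offset $t$ on $U$ and all of $U$ inactive, the center would see $0$ and
be active, so the leaves would see $b\notin\rho$.

\emph{Case (iii).} We may take $b>m$. Form a clique that contains, for every
$j\in\{0,\ldots,m+1\}$, a group of $m+2$ vertices with $b-j$ leaves each. In a
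solution, the number $j$ of active clique vertices is at most $m+1$. So the
$j$-th group has an inactive vertex, and this vertex sees
$j+(b-j)=b\notin\rho$.
\end{proof}

Note that (i) or (ii) holds whenever $1\notin\sigma\cap\rho$. The theorem also
shows that the total pair $(\N\setminus\{1\},\N\setminus\{0,3\})$ of
Proposition~\ref{exotic} becomes \NP-complete when $\sigma$ is cut off at any
finite value.

\section{Hardness for infinite \texorpdfstring{$\sigma$}{sigma}}

When $\sigma$ is infinite, additional active neighbors may make an active
vertex content, and the \texttt{CLAUSE} gadget loses its effect. We therefore
use the \texttt{OR} gadget only to supply offsets, and let other gadgets check
the clauses. Their vertices will have no neighbors in a copy of $F$.

\subsection{Templates}

We first show that a reduction may assume some vertices to be active and may
let others choose their value freely.

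\begin{definition}[Template]
A \emph{template} is a graph with disjoint sets $X$ of \emph{free vertices}
and $Z$ of \emph{anchors}, together with a number $k_v\in\N$ for each
$v\in X\cup Z$. A profile is a \emph{weak solution} if all anchors are active
and all vertices outside of $X\cup Z$ are content. It is a \emph{strong
solution} if, in addition, every $v\in X\cup Z$ sees exactly $k_v$.
\end{definition}

\begin{lemma}\label{closure}
Assume that there is an obstruction and fix $q\in\sigma$ and $r\in\rho$. Let
$G$ be a template with $k_v\leq q$ for all $v\in X\cup Z$ and $k_v\leq r$ for
all $v\in X$. Then a graph $G'$ with the following properties can be
constructed in polynomial time.
\begin{enumerate}
\item If $G$ has a strong solution, then $G'$ has a solution.
\item If $G'$ has a solution, then $G$ has a weak solution.
\end{enumerate}
\end{lemma}

\begin{proof}
As there is an obstruction, $r\geq1$. We start from $r\cdot(q+1)!$ disjoint
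copies of $G$ and proceed in three steps.
\begin{itemize}
\item For each $v\in X\cup Z$, we split the copies of $v$ into groups of size
  $q-k_v+1$ and turn each group into a clique.
\item For each $v\in X$, we also split the copies of $v$ into $(q+1)!$ groups
  of size $r$ and join each group completely to its own set of $r-k_v$ new
  vertices. We split these $(r-k_v)\cdot(q+1)!$ \emph{counterweights} of $v$
  into groups of size $q+1$ and turn each group into a clique.
\item We attach an \texttt{OR} gadget to every $r$-element subset of the set
  of all copies of anchors.
\end{itemize}
As $q$ and $r$ are constants, this takes polynomial time.

Given a strong solution $s$, we use it in every copy of $G$, give the
counterweights of $v$ the value $1-s_v$, and leave the \texttt{OR} gadgets
inactive. An active copy of $v\in X\cup Z$ sees $k_v+(q-k_v)=q$, and an
inactive copy of $v\in X$ sees $k_v+(r-k_v)=r$. A counterweight sees $q$ if it
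is active and $r$ if it is not. The \texttt{OR} gadgets have $r$ active
operands each, and the remaining vertices have no new neighbors. So all
vertices are content.

In any solution of $G'$, fewer than $r$ copies of anchors are inactive by
Lemma~\ref{or-gadget}. Hence all anchors are active in some copy of $G$. Since
the vertices outside of $X\cup Z$ have no new neighbors, the restriction to
this copy is a weak solution.
\end{proof}

\subsection{The \texttt{TEST} gadgets}

A \texttt{TEST} gadget accepts an intended number of active operands and
rejects one specific deviation from it.

\begin{definition}[\texttt{TEST} gadget]
Let $\delta\in\mathbb{Z}$. A \emph{$\delta$-\texttt{TEST} gadget} is a graph
$H$ with an offset $\theta$ and a vertex $v$, its \emph{port}, such that
$\theta_v\geq\max\{1,-\delta\}$, the instance $(H,\theta)$ is solvable, and
$(H,\theta+\delta e_v)$ is not. The gadget is \emph{quiet} if the port is
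inactive in some solution of $(H,\theta)$.
\end{definition}

For each gadget we fix a solution $h$ of $(H,\theta)$, with $h_v=0$ if the
gadget is quiet. To \emph{install} the gadget on a set $T$ of free vertices
with \emph{target} $t\leq\theta_v$, we add a fresh copy of $H$ to the template
and join its port to all of $T$. We then attach $\theta_v-t$ new leaves to the
port and $\theta_u$ new leaves to every other vertex $u$ of $H$. These leaves
are anchors, and an anchor $z$ attached to $u$ gets $k_z\coloneqq h_u$.

\begin{lemma}\label{test-gadget}
Consider a $\delta$-\texttt{TEST} gadget installed on $T$ with target $t$.
\begin{enumerate}
\item It is permissive: If its anchors and exactly $t$ vertices of $T$ are
  active, then $h$ makes the copy of $H$ content, and each of its anchors $z$
  sees $k_z$.
\item It is restrictive: In a weak solution, the number of active vertices in
  $T$ is not $t+\delta$.
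\end{enumerate}
\end{lemma}

\begin{proof}
If the anchors and exactly $j$ vertices of $T$ are active, then the active
neighbors outside of the copy of $H$ amount to the offset $\theta+(j-t)e_v$.
\end{proof}

Gadgets with negative $\delta$ can be read off from an obstruction.

\begin{lemma}\label{negative}
If there is an obstruction and $d\geq1$ divides some $r\in\rho$, then there is
a $(-d)$-\texttt{TEST} gadget.
\end{lemma}

\begin{proof}
An obstruction is not solvable with offset $0$. With offset $r$ on every
vertex, the inactive profile is a solution. We pass from the first offset to
the second in steps of the form $de_v$. Some step leads from an unsolvable
instance to a solvable one, and the latter is the desired gadget.
\end{proof}

\subsection{Reduction}

\begin{proposition}\label{master}
Let $(\sigma,\rho)$ be non-degenerate and not total, with $\sigma$ infinite.
Assume that there are $\delta$-\texttt{TEST} gadgets for $\delta=-1$, for
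$\delta=1$, and for some $\delta\in\{-2,2\}$. If $\rho$ is infinite or all
three gadgets are quiet, then \Ex{} is \NP-complete.
\end{proposition}

\begin{proof}
Given an instance of \texttt{CUBIC-1IN3-SAT}, we build a template with two
free vertices $x_\xi$ and $\bar x_\xi$ for every variable $\xi$. We install
the gadgets for $\delta=-1$ and $\delta=1$ on $\{x_\xi,\bar x_\xi\}$ with
target $1$. For every clause $C$, we install the same two gadgets on
$\{x_\xi\mid\xi\in C\}$ with target $1$. If the third gadget has $\delta=2$,
we install it on this set with target $1$ as well. If it has $\delta=-2$, we
install it on $\{\bar x_\xi\mid\xi\in C\}$ with target $2$.

For a free vertex $x$, let $k_x$ be the number of adjacent ports that are
active in the fixed solution of their gadget. Then $k_x\leq2+3\cdot3=11$, and
$k_x=0$ if all gadgets are quiet. Anchors have $k_z\leq1$. We can therefore
fix $q\in\sigma$ and $r\in\rho$, independently of the instance, such that
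Lemma~\ref{closure} applies. The reduction outputs the graph $G'$ of that
lemma.

Given a satisfying assignment, we activate $x_\xi$ if $\xi$ is true and
$\bar x_\xi$ if it is false. Every installed gadget then meets its target.
Activating the anchors and using the fixed solutions gives a strong solution
by Lemma~\ref{test-gadget}, so $G'$ is solvable.

If $G'$ is solvable, then the template has a weak solution. By
Lemma~\ref{test-gadget}, exactly one of $x_\xi$ and $\bar x_\xi$ is active for
every $\xi$. We let $\xi$ be true if $x_\xi$ is active. The three gadgets of a
clause exclude that it has zero, two, or three true variables, respectively.
\end{proof}

\subsection{Classification for finite \texorpdfstring{$\rho$}{rho}}

For positive $\delta$, we need an instance that is harmed by additional active
neighbors. When $\rho$ is finite, a single gap in $\sigma$ is enough.

\begin{lemma}\label{non-monotone}
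Let $(\sigma,\rho)$ be non-degenerate with $\rho$ finite, and assume that
$\sigma$ or $\sigma\cup\rho$ is not upward closed. Then there are a solvable
instance $(H,\theta)$ and a vertex $v$ such that $(H,\theta+e_v)$ is not
solvable.
\end{lemma}

\begin{proof}
It suffices to find a solvable instance that becomes unsolvable when some
offsets are raised, as we can raise them one unit at a time. A single vertex
with offset $t$ is solvable if and only if $t\in\sigma\cup\rho$. We may thus
assume that $\sigma\cup\rho$ is upward closed. Then there are numbers $q<a$
with $q\in\sigma$ and $a\in\rho\setminus\sigma$.

Let $r\coloneqq\max\rho$. We take a bipartite graph $H$ with sides $A$ and
$B$, where $|A|=a^2r$. For every $a$-element subset of $A$, the side $B$
contains $r+1$ vertices with exactly this neighborhood, and it has no other
vertices. With offset $q$ on $A$, activating exactly $A$ is a solution.

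Assume that there is also a solution with offset $a$ on $A$. If $a$ vertices
of $A$ were inactive, then their $r+1$ common neighbors would see $0$ and be
active, so the inactive vertices would see more than $r$. Hence at most $a-1$
vertices of $A$ are inactive, and each of them has at most $r$ active
neighbors. As $a\notin\sigma$, every active vertex of $B$ is adjacent to one
of them. So $B$ has at most $(a-1)r$ active vertices, with at most $a(a-1)r$
neighbors in total. Since $|A|>(a-1)+a(a-1)r$, some active vertex of $A$ has
no active neighbor. It sees $a\notin\sigma$, a contradiction.
\end{proof}

\begin{theorem}\label{finite-rho}
Let $(\sigma,\rho)$ be non-degenerate with $\rho$ finite. If $\sigma$ and
$\sigma\cup\rho$ are upward closed, then \Ex{} is in \Ptime. Otherwise, it is
\NP-complete.
\end{theorem}

\begin{proof}
The first claim is Proposition~\ref{peeling}. If $\sigma$ is finite, then the
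second follows from Theorem~\ref{explicit}, since a pair with finite $\rho$
satisfies~(i) and is not a threshold pair. Let thus $\sigma$ be infinite, let
$r\coloneqq\max\rho$, and let $H$, $\theta$, and $v$ be as in
Lemma~\ref{non-monotone}. We verify the assumptions of
Proposition~\ref{master}.

\emph{Obstruction.} A vertex with $r+1$ leaves is active in every solution, as
it would otherwise see more than $r$. Replacing each unit of offset in
$(H,\theta+e_v)$ by a new neighbor with $r+1$ leaves therefore yields an
obstruction.

\emph{Quiet gadgets.} Let $c\in\{0,1\}$ be the least value of $v$ in a
solution of $(H,\theta)$. We extend $(H,\theta)$ by two vertices $y$ and $w$
and the edges $\{v,y\}$ and $\{y,w\}$. We give $y$ the offset $r-c\geq0$ and
$w$ an offset $t\in\N$.

Let $s$ be a solution of the extended instance. Then $s_y=0$ because
$(H,\theta+e_v)$ is not solvable. So $s$ restricts to a solution of
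$(H,\theta)$, and $s_v\geq c$. The inactive vertex $y$ sees
$r-c+s_v+s_w\leq r$, which implies $s_w=0$. As $w$ sees $t$, we obtain
$t\in\rho$. Conversely, if $t\in\rho$, then any solution of $(H,\theta)$ with
$s_v=c$ extends by $s_y=s_w=0$.

The extended instance is thus solvable exactly for $t\in\rho$, and $w$ is
always inactive. With port $w$, the choice $t=\min\rho\geq1$ gives a quiet
gadget for $\delta=-1$, and $t=r$ gives quiet gadgets for $\delta=1$ and
$\delta=2$.
\end{proof}

Together with Theorem~\ref{finite-sigma}, this proves our main dichotomy.

\begin{corollary}\label{dichotomy}
If $\sigma$ or $\rho$ is finite, then \Ex{} is in \Ptime{} or \NP-complete.
\end{corollary}

\subsection{Two infinite sets}

When both sets are infinite, the gadgets need not be quiet, and one short gap
can supply them.

\begin{theorem}\label{infinite}
Let $\sigma$ and $\rho$ be infinite and assume at least one of the following:
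\begin{enumerate}
\item[(a)] there is an $a\geq2$ with $a\in\sigma$ and $a+1,a+2\notin\sigma$,
\item[(b)] $(\sigma\cup\rho)\setminus\{0\}$ is neither upward closed nor the
  set of odd numbers.
\end{enumerate}
Then either $(\sigma,\rho)$ is total or \Ex{} is \NP-complete.
\end{theorem}

\begin{proof}
Assume that there is an obstruction. Then the pair is non-degenerate, and
Lemma~\ref{negative} provides a $(-1)$-\texttt{TEST} gadget $(H,\theta,v)$. By
Proposition~\ref{master}, it remains to find gadgets for $\delta=1$ and for
some $\delta\in\{-2,2\}$.

\emph{Case (a).} Let $C\subseteq\{0,1\}$ be the nonempty set of values that
$v$ takes in solutions of $(H,\theta)$. We extend the unsolvable instance
$(H,\theta-e_v)$ by a vertex $w$ with offset $t$ that is adjacent to $v$ only.
In any solution, $w$ must be active. Hence the extended instance is solvable
if and only if $t+c\in\sigma$ for some $c\in C$. If $C=\{c\}$, then it is
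solvable for $t=a-c\geq1$ and unsolvable for the next two values of $t$. If
$C=\{0,1\}$, then it is solvable for $t=a-1\geq1$ and for $t=a$, and
unsolvable for $t=a+1$. In both cases, we obtain gadgets with port $w$ for
$\delta=1$ and $\delta=2$.

\emph{Case (b).} Let $\tau\coloneqq(\sigma\cup\rho)\setminus\{0\}$. A single
vertex with offset $t\geq1$ is solvable if and only if $t\in\tau$. As $\tau$
is not upward closed, this gives a gadget for $\delta=1$. If $\tau$ contains
exactly one of $t$ and $t+2$ for some $t\geq1$, then it also gives one for
$\delta=2$ or $\delta=-2$. Otherwise, membership of a positive number in
$\tau$ depends only on its parity. By~(b), the set $\tau$ then consists of the
positive even numbers. So $\rho$ contains an even number, and
Lemma~\ref{negative} gives a gadget for $\delta=-2$.
\end{proof}

Both exceptions in~(b) contain tractable pairs that are not total. For
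$\sigma=\rho=\N\setminus\{0\}$, Proposition~\ref{peeling} applies, and if both
sets consist of the odd numbers, then \Ex{} is a linear system over
$\mathbb{F}_2$. In either case, a single vertex is an obstruction.

\section{Conclusions}\label{conclusions}

We have shown that the existence of a $(\sigma,\rho)$-dominating set is
decidable in polynomial time or \NP-complete whenever one of the two sets is
finite, and for every pair of infinite sets with a suitable gap. This includes
the existence of equilibria in binary public goods games with any finite
pattern and indifferent players. In each case, hardness is derived from one
graph without a solution, whose structure is never inspected.

Two questions remain open. The first is to list all total pairs. For finite
$\sigma$, Theorem~\ref{explicit} leaves the pairs in which $0,1\in\sigma$ and
$\rho$ omits only pairwise non-consecutive numbers, none larger than
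$\max\sigma$. Each of these is total or \NP-complete, but we do not know
whether the total ones are all threshold pairs. Proposition~\ref{exotic} shows
that further reasons for totality do occur when $\sigma$ is infinite. The
second question is whether a dichotomy holds for the pairs of infinite sets
outside of Theorem~\ref{infinite}. An obstruction always yields a gadget that
demands activity. For these pairs, we do not know when there is also one that
forbids it.

\end{document}
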